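# Complete Revival of Rabi Oscillations in Strongly Confined Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coupled Gross-Pitaevskii equations of a harmonically trapped two-component condensate, driven with a gradient, can produce a collapse and an almost complete revival of Rabi oscillations. A very weak periodic seed on the ground state makes the wound order parameter reverse its handedness and unwind. For strong confinement we obtain the whole signal in closed form, with error bounds, in one, two and three dimensions. The revival time is independent of the size of the cloud, the number of windings is unlimited, and the contrast can be made arbitrarily close to 100%. The total density is proved to stay rigid for all times, yet the linear packet model built on that rigidity misses the revival entirely.

---

Collapse and revival is best understood in linear quantum systems, where the spectrum determines when the phases realign [1]. A driven condensate is nonlinear, and its collapsed state is dynamically unstable. It is not evident that such a state can recover fully.

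Matthews *et al.* [2] wound the order parameter of a $^{87}$Rb condensate four times and saw the Rabi oscillations return with 60% contrast. They attributed this to untwisting through $SU(2)$, and asked for an a priori prediction of the winding spacing at maximum twist. Park and Eberly [3] observed numerically that the total density barely moves. By freezing it they obtained linear packets that bounce off the edges of the cloud, and estimated the times of collapse and recovery, without error control. The Landau-Lifshitz description of such spin textures and the instability of the helix were developed in [4,5]. Reversal of a helix has been seen in spin-1 simulations [6], while experiments on very elongated clouds find saturation instead of unwinding [7]. A related effect is the Bloch oscillation of a single magnetic soliton under a constant force [8].

This Letter gives what is, to our knowledge, the first proof of a revival for the nonlinear equations of [3]. The main step is an adiabatic theorem that carries the helix through its instability onto the branch of opposite handedness. Slow passage through a bifurcation has been studied for ordinary differential equations [9]; here all spatial modes must be controlled. The modulated-energy method [10] transfers the result to the trap.

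We use the model and oscillator units of [3], with equal scattering lengths and no detuning, in dimension $d\le3$. The normalized wave function $\Psi=(\psi_1,\psi_2)$ obeys
$$i\partial_t\Psi=\left(-\tfrac12\nabla^2+V+\mu\rho\right)\Psi+\tfrac12(\Omega_0+2\beta z)\sigma_1\Psi ,\qquad \rho=|\Psi|^2. \tag{1}$$
Here $\beta>0$, and $V$ is a harmonic trap with unit frequency along $z$. The dressed spinor of [3] is $\Phi=(\phi_+,\phi_-)/\sqrt2$, with $\phi_\pm=(\psi_1\pm\psi_2)e^{\pm i\Omega_0t/2}$. It obeys (1) with the drive replaced by $\beta z\sigma_3$. In terms of $\mathbf S=\Phi^\dagger\boldsymbol\sigma\Phi$, the measured population is
$$\int|\psi_1|^2=\tfrac12+\tfrac12\mathrm{Re}\,[e^{i\Omega_0t}\Gamma(t)],\qquad \Gamma=\int(S_1+iS_2).$$

Let $\psi_g$ be the ground state without drive. Let $\rho_{TF}=(R^2/2-V)_+/\mu$ be the normalized Thomas-Fermi density, so that $\mu\propto R^{d+2}$. Its form factor $F(s)=\int\rho_{TF}e^{isz/R}$ is independent of $R$ and is $O((1+s^2)^{-1})$. For $d=1$, $F(s)=3(\sin s-s\cos s)/s^3$.

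The initial state is the ground state after a short, weak standing-wave pulse:
$$\psi_1=\psi_g\cos(a\sin qz),\qquad \psi_2=-i\psi_g\sin(a\sin qz). \tag{2}$$

**Theorem.** *Let $q>0$, $\epsilon=\beta/q^3$, $L=\log(1/a)$ and $T=q/\beta$. There are absolute constants $c_*,C_*>0$ with the following property. Suppose that*
$$\epsilon\le c_*,\qquad 0<a\le\epsilon^3,\qquad \epsilon^{1/3}L^2\le c_*,\qquad \mathrm{dist}\Big(\frac1{4\epsilon},\{3,7,11,\dots\}\Big)\ge\sqrt\epsilon . \tag{3}$$
*Then for $R\ge2$ and $0\le t\le5T/4$, the solution of (1) and (2) satisfies*
$$\big|\Gamma(t)-F(2\beta Rt)-\Gamma_*F(2\beta R(t-T))\big|\le C_*a+K\frac{\sqrt{\log R}}R, \tag{4}$$
$$1-C_*\epsilon^{1/3}L^2\le\Gamma_*\le1 . \tag{5}$$
*The numbers $\Gamma_*$ and $K$ do not depend on $\mu$.*

The revival is thus a copy of the initial peak, centered at $t=q/\beta$. With $a=\epsilon^3$, its height tends to 1 as $\epsilon\to0$.

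Below, $K$ may depend on $\beta,q,a$ and the trap. The constants $c,C$, and those implied by $O$ and $\lesssim$, depend at most on the trap. They are absolute in the analysis of Eq. (8).

The first ingredient is the rigidity of the density. Up to a constant, the energy without drive is
$$H=\tfrac12\int|\nabla\Phi|^2+G,\qquad G=\int\Big[\tfrac\mu2(\rho-\rho_{TF})^2+(V-R^2/2)_+\rho\Big].$$
Since $\|\rho-\rho_{TF}\|_1=2\int(\rho_{TF}-\rho)_+$, the Schwarz inequality on the support of $\rho_{TF}$ gives
$$\|\rho-\rho_{TF}\|_1\lesssim\sqrt G/R. \tag{6}$$
Cutting off $\sqrt{\rho_{TF}}$ linearly in a surface layer of thickness $R^{-1/3}$ gives a trial state showing that $H[\psi_g]\lesssim R^{-2}\log R$.

The quantity $H+\beta\int zS_3$ is conserved, and $S_3=0$ initially. For $\beta\le R$ we have $\beta|z|\le2\beta R+\frac12(V-R^2/2)_+$, so $H(t)\le2H(0)+4\beta R$. With or without a seed, therefore,
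$$\sup_t\|\rho(t)-\rho_{TF}\|_1\lesssim\sqrt{H(0)+\beta R}\,/R . \tag{7}$$
This proves for all times the rigidity assumed in [3].

The second ingredient is that the spin follows the unit vector $\mathbf N(z,t)$ defined by
$$\partial_t\mathbf N=\tfrac12\mathbf N\times\mathbf N''+2\beta z\,\mathbf e\times\mathbf N,\qquad (N_1+iN_2)|_{t=0}=e^{2ia\sin qz}, \tag{8}$$
where $\mathbf e=(0,0,1)$ and primes denote $\partial_z$. We take the solution that becomes $2\pi/q$-periodic when rotated about $\mathbf e$ by $-2\beta zt$. Brackets $\langle\cdot\rangle$ denote averages over a period.

This solution is smooth for all times. The standard parabolic regularization and covariant energy estimates [11] give a unique smooth solution as long as $\sup|\mathbf N'|$ is finite. They apply because their integrands are rotation invariant, hence periodic, and the field contributes only lower-order terms in which a derivative falls on $z$. Without the field, $\langle|\mathbf N'|^2\rangle$ and $\langle|\mathbf N''|^2-\frac54|\mathbf N'|^4\rangle$ are conserved. With it, their rates of change are
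$$4\beta\langle\mathbf N'\cdot\mathbf e\times\mathbf N\rangle,\qquad 8\beta\langle\mathbf N''\cdot\mathbf e\times\mathbf N'\rangle-10\beta\langle|\mathbf N'|^2\,\mathbf N'\cdot\mathbf e\times\mathbf N\rangle .$$
The Gagliardo-Nirenberg and Gronwall inequalities then bound $\langle|\mathbf N''|^2\rangle$, and hence $\sup|\mathbf N'|$, on finite intervals. By uniqueness, $N_1$ is even in $z$ and $N_2,N_3$ are odd.

To compare $\Phi$ with $\mathbf N$, put $\mathbf n=\mathbf S/\rho$ and $\mathbf w=\mathbf n-\mathbf N$ where $\rho>0$. The particle and spin currents are $j=\mathrm{Im}\,\Phi^\dagger\nabla\Phi$ and $\mathbf J=j\mathbf n-\frac12\rho\,\mathbf n\times\nabla\mathbf n$. They satisfy
$$\partial_t\rho=-\nabla\cdot j,\qquad \partial_t\mathbf S=-\nabla\cdot\mathbf J+2\beta z\,\mathbf e\times\mathbf S .$$
Let $\lambda=1+\sup|\mathbf N'|^2$, the supremum being over $z$ and $0\le t\le5T/4$. Define
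$$\mathbf A=\tfrac14\mathbf N''-\lambda\mathbf N,\qquad f=\tfrac18|\mathbf N'|^2+\lambda,\qquad Q=H+\int(\mathbf S\cdot\mathbf A+\rho f).$$
Using $|\nabla\Phi|^2=|\nabla\sqrt\rho|^2+|j|^2/\rho+\frac14\rho|\nabla\mathbf n|^2$ and integrating by parts, we find
$$Q=G+\int\Big[\tfrac12|\nabla\sqrt\rho|^2+\frac{|j|^2}{2\rho}+\tfrac18\rho|\nabla\mathbf w|^2+\tfrac\lambda2\rho|\mathbf w|^2-\tfrac14\rho'\,\mathbf w\cdot\mathbf N'\Big].$$
The last term is at most $\frac14|\nabla\sqrt\rho|^2+\frac\lambda4\rho|\mathbf w|^2$ in size, so $Q$ controls each positive term.

Set $\mathbf B=\mathbf A'-\beta\mathbf e$ and $P=-\frac14|\mathbf N'|^2-\beta\int_0^zN_3$. Differentiating (8) and $|\mathbf N|^2=1$ gives
$$\partial_t\mathbf A-2\beta z\,\mathbf e\times\mathbf A=-\tfrac12\mathbf B'\times\mathbf N-\mathbf B\times\mathbf N',$$
$$\partial_tf=-\tfrac12\mathbf B\cdot\mathbf N\times\mathbf N',\qquad \mathbf N\cdot\mathbf B+f'=P'.$$
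Insert these identities and $\dot H=-\beta\int\mathbf e\cdot\mathbf J_z$ into $\dot Q$. Among the terms without $j$, those independent of $\mathbf w$ cancel, and those linear in $\mathbf w$ sum to $-\frac12\rho(\mathbf w\cdot\mathbf B\times\mathbf N)'$. Hence
$$\dot Q=\int\Big[j_zP'+j_z\mathbf w\cdot\mathbf B+\tfrac12\rho'\,\mathbf w\cdot\mathbf B\times\mathbf N-\tfrac12\rho\,\mathbf B\cdot\mathbf w\times\mathbf w'\Big].$$

The last three terms are bounded by $KQ$. The first equals $\frac d{dt}\int\rho P-\int\rho\,\partial_tP$. Since $N_3$ is odd and periodic, $P$ is periodic, and we may subtract its mean. Equation (6) and the decay of $F$ then bound both $\int\rho P$ and $\int\rho\,\partial_tP$ by $K(\sqrt Q/R+R^{-2})$. Gronwall's inequality yields
$$Q(t)\le K\,[Q(0)+R^{-2}]. \tag{9}$$
For the state (2), $j=0$ and $\mathbf w=0$, so $Q(0)=H[\psi_g]$. Consequently
$$\Big|\Gamma(t)-\int\rho_{TF}(N_1+iN_2)\Big|\le K\frac{\sqrt{\log R}}R. \tag{10}$$

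It remains to analyze (8). We use $x=qz$ and measure time in units of $q^{-2}$, which replaces $\beta$ by $\epsilon$. Put $\kappa=2\epsilon t$ and $\Delta=\kappa-1$. The time $T$ corresponds to $\kappa=2$.

Let $\zeta$ be the unit spinor with $\zeta^\dagger\boldsymbol\sigma\zeta=\mathbf N$, $\zeta^\dagger\partial_x\zeta=0$ and $\zeta(0)=(1,1)/\sqrt2$. The symmetries of $\mathbf N$ give
$$\zeta(-x)=\sigma_1\zeta(x),\qquad \zeta(x+2\pi)=e^{i\theta}e^{-i\pi\kappa\sigma_3}\zeta(x).$$
Together these force $e^{i\theta}=\pm1$, and continuity from $t=0$ selects $+1$. Thus
$$\zeta=\tfrac1{\sqrt2}\big(u(x)e^{-i\kappa x/2},\,u(-x)e^{i\kappa x/2}\big),\qquad u=\sum_kc_ke^{ikx},\qquad\sum_k|c_k|^2=1 .$$
It follows that $N_3=|u|^2-1$ and $N_1+iN_2=\sum_lm_le^{i(\kappa-l)x}$. With $Y=\langle N_3\sin x\rangle$,
$$m_l=\sum_k\bar c_kc_{l-k}\in\mathbb R,\qquad \sum_k\bar c_kc_{k+1}=-iY. \tag{11}$$

Because $\mathrm{Im}\,\zeta^\dagger\boldsymbol\sigma\partial_x\zeta=-\frac12\mathbf N\times\partial_x\mathbf N$, the right side of (8) is the instantaneous rate that $\mathbf N$ would have under $i\dot c_k=\frac12(k-\kappa/2)^2c_k$. We therefore have, exactly,
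$$\dot m_l=\tfrac i2(l-\kappa)\sum_k(2k-l)\bar c_kc_{l-k},\qquad \sum_kk\,\bar c_kc_{k+1}=\dot Y-\tfrac i2\Delta Y. \tag{12}$$

The mode $k=0$ is the winding helix, and $k=1$ is the helix that unwinds at $\kappa=2$. Define
$$p=|c_1|^2,\qquad W=\sum_{k\ne0,1}k(k-\kappa)|c_k|^2,\qquad D=\tfrac14\big(\kappa^2-\langle|\partial_x\mathbf N|^2\rangle\big).$$
For $0\le\kappa\le3/2$, $W$ is comparable to $\sum_{k\ne0,1}k^2|c_k|^2$. The identity $\frac14\langle|\partial_x\mathbf N|^2\rangle=\sum(k-\kappa/2)^2|c_k|^2$ and the rate of change found above give
$$D=\Delta p-W,\qquad \dot D=2\epsilon\sum_kk|c_k|^2=2\epsilon\,[p+O(W)]. \tag{13}$$

Finally, let $M=m_1/2$, $X=-\mathrm{Im}\,\bar c_0c_1$ and $h=\bar c_1c_2$. By (11), $M=\mathrm{Re}\,\bar c_0c_1+O(W)$ and $\mathrm{Re}\,\bar c_0c_1=O(\sqrt W)$. With (12) this gives
$$M=O(\sqrt W),\qquad X^2=p(1-p)+O(W),\qquad \dot M=\tfrac12\Delta\,[X+O(W)]. \tag{14}$$
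Adding the second identities in (11) and (12) eliminates $\bar c_{-1}c_0$ and leaves
$$\dot Y=M+2\,\mathrm{Re}\,h+O(W),\qquad (1+\tfrac12\Delta)Y=X-2\,\mathrm{Im}\,h+O(W). \tag{15}$$

These relations control five successive stages. In stages A–D we have $\Delta\le\Delta_0$, a small absolute constant.

**A.** *Winding.* Substituting $W=\Delta p-D$ in (13) gives $\dot D\ge\epsilon p+C\epsilon D$. Since $D(0)=-a^2/2$ and $t\le1/\epsilon$,
$$D(t)\ge-Ca^2+\epsilon\int_0^tp,\qquad W\le Ca^2+\Delta p. \tag{16}$$
In particular, $|\Delta|p+W\lesssim a^2$ for $\kappa\le1$, and $m_1=O(a)$ at $\kappa=1$. Once $D$ is positive it stays positive, with $\dot D\ge\epsilon p$.

**B.** *Threshold.* Let $t_0=1/(2\epsilon)$ and $t_1=t_0+3\epsilon^{-1/3}\log(1/\epsilon)$. We show that $D(t_1)>a^2$. Since $h=O(p+W)$, Eqs. (14) and (15) imply
$$\dot Y=M+O(p+W),\qquad \dot M=(\epsilon^2t^2-\tfrac14)Y+O(p+W).$$

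The operator $-\partial_t^2+\epsilon^2t^2$ on $t>0$, with a Dirichlet condition, has spectrum $\epsilon\{3,7,11,\dots\}$. By (3), its resolvent at $1/4$ has norm at most $\epsilon^{-3/2}$. Correcting a fixed cutoff function with this resolvent produces a solution of
$$\ddot U=(\epsilon^2t^2-\tfrac14)U,\qquad U(0)=1,\qquad\|U\|_2\lesssim\epsilon^{-3/2}.$$
The coefficient is bounded for $t\le1/\epsilon$, so $|U|+|\dot U|\lesssim\epsilon^{-3/2}$ there. Beyond $t_0+\epsilon^{-1/3}$ the coefficient exceeds $\epsilon^{2/3}$. The maximum principle then gives $|U|\lesssim\epsilon^{-3/2}e^{-\epsilon^{1/3}(t-t_0)}$, and hence $|U|+|\dot U|\lesssim\epsilon^{3/2}$ on $[t_1-1,t_1]$.

Suppose that $D(t_1)\le a^2$. Then (16) gives $\int_0^{t_1}(p+W)\lesssim a^2/\epsilon$. The Wronskian $MU-Y\dot U$ starts at $-a/2+O(a^3)$. Up to $t_1$ it changes by at most $Ca^2\epsilon^{-5/2}\le Ca\sqrt\epsilon$.

At some time in $[t_1-1,t_1]$, however, $|M|+|Y|\lesssim\sqrt{p+W}\lesssim a/\sqrt\epsilon$. There the Wronskian is $O(a\epsilon)$, a contradiction for small $\epsilon$.

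**C.** *Escape.* For $t\ge t_1$ we now have $D>a^2$ and $\Delta p=W+D$, so $W\le\Delta p$. Introduce the clock $\tau=\Delta^{3/2}/(3\epsilon)$, for which $\dot\tau=\sqrt\Delta$.

On any interval where $p\le\frac12$, Eq. (14) gives $X^2\ge p/4>0$. Thus $X$ has a fixed sign $s$, and
$$s\,\frac{dM}{d\tau}\ge c\sqrt{\Delta p}\ge c'\sqrt{M^2+a^2}.$$
Since $|M|\le\frac12$, such an interval has $\tau$-length at most $CL$.

Also, $p=m_2+O(\sqrt\Delta)$, and (12) gives $|dm_2/d\tau|\lesssim\sqrt{W/\Delta}\le1$. Each time with $p\ge\frac12$ is therefore followed by a $\tau$-interval of length $c$ on which $p\ge\frac14$. On that interval $dD/d\tau\ge\epsilon/(4\sqrt\Delta)$.

Fix a large absolute constant $\Lambda$. After a bounded number of these excursions we reach a time $t_2$ at which $D\ge3\Lambda\epsilon/\sqrt\Delta$. Writing $\tau_2=\tau(t_2)$, we obtain
$$\frac{D(t_2)}{\Delta(t_2)}\ge\frac\Lambda{\tau_2},\qquad \tau_2\le\tau(t_1)+CL\lesssim L^{3/2}. \tag{17}$$
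This happens at $\Delta\lesssim\epsilon^{2/3}L$, which is below $\Delta_0$ by (3).

**D.** *Reversal.* The energy above the $k=1$ helix, in units of the splitting $\Delta$, is
$$y=1-D/\Delta=1-p+W/\Delta .$$
By (13),
$$\dot y=-\frac{2\epsilon}{\Delta^2}\,W\,[1+O(\Delta)]\le0 . \tag{18}$$
Hence $1-y\ge\Lambda/\tau_2$ for $t\ge t_2$.

A virial estimate shows that $W$ cannot stay small. From (15) and $|h|^2\le|c_2|^2\le W/[2(1-\Delta)]$,
$$M\dot Y\ge-|h|^2-CW^{3/2}\ge-\tfrac12(1+C\sqrt\Delta)W .$$
From (14), (15) and $2\Delta|X|\sqrt W\le\sqrt\Delta(\Delta X^2+W)$,
$$\dot MY\ge\tfrac12(1-C\sqrt\Delta)\,\Delta p(1-p)-C\sqrt\Delta\,W .$$
Since $1-y\le p$, we have $\Delta p(1-p)\ge\Delta y(1-y)-W$. Therefore
$$\frac d{dt}(MY)\ge\tfrac12(1-C\sqrt\Delta)\,\Delta y(1-y)-(1+C\sqrt\Delta)W. \tag{19}$$

Put $\gamma=2\epsilon(1-C_1\sqrt\Delta)/\Delta^2$, with $C_1$ a sufficiently large constant, and $\tilde y=y-\gamma MY$. We have $|M|\lesssim\sqrt{\Delta y}$, $|Y|\lesssim\sqrt y$ and $|\dot\gamma|\lesssim\epsilon^2/\Delta^3$. Equations (18) and (19) then give
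$$|\tilde y-y|\lesssim\frac y\tau,\qquad \frac{d\tilde y}{d\tau}\le-\frac1{3\tau}\Big[(1-C\sqrt\Delta)\,y(1-y)-\frac{Cy}\tau\Big].$$
Now $1/[\tau(1-y)]\le\tau_2/(\Lambda\tau)$. For large $\Lambda$, the ratio $\xi=\tilde y/(1-\tilde y)$ is therefore comparable to $y/(1-y)$, and
$$\frac{d\xi}{d\tau}\le-\frac{\xi}{3\tau}\Big(1-C\sqrt\Delta-C\frac{\tau_2}\tau\Big),\qquad \xi(\tau_2)\lesssim\tau_2 .$$
Both corrections have bounded integrals against $d\tau/\tau$. We conclude that
$$y\lesssim\tau_2^{4/3}\tau^{-1/3}\lesssim\epsilon^{1/3}L^2\Delta^{-1/2}. \tag{20}$$
Since $1-p\le y$, the helix has changed its handedness by the time $\Delta=\Delta_0$.

**E.** *Unwinding and revival.* For $\Delta_0\le\Delta\le3/2$, the exact parts of (13) give
$$\mathcal E\equiv\Delta-D=\sum_k(k-1)(k-\Delta)|c_k|^2\ge\Delta_0\sum_k|k-1||c_k|^2,$$
$$|\dot{\mathcal E}|=2\epsilon\Big|\sum_k(k-1)|c_k|^2\Big|\le\frac{2\epsilon}{\Delta_0}\mathcal E .$$
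This stage lasts less than $1/\epsilon$, and it begins with $\mathcal E=\Delta_0y$. By (20), $1-p\lesssim\mathcal E\lesssim\epsilon^{1/3}L^2$ throughout. Equation (11) gives $1-2(1-p)\le m_2\le1$. Defining $\Gamma_*$ as the value of $m_2$ at $\kappa=2$ proves (5).

The integral in (10) equals $\sum_lm_lF(qR(\kappa-l))$. For $0\le\kappa\le5/2$, the terms with $l\ne0,1,2$ contribute at most $K/R^2$. In the other three we may evaluate $m_l$ at $\kappa=l$, at a cost $K/R$, because $m_l$ is Lipschitz in time and $sF(s)$ is bounded. The three values are $1+O(a^2)$, $O(a)$ and $\Gamma_*$. This proves (4). ∎

We can now test the packet model, returning to the original units. Replace $\mu\rho$ by the frozen potential $\mu\psi_g^2$. Up to a common phase, the functions $\psi_ge^{\mp i\beta zt-i\beta^2t^3/6}$ solve the resulting linear equations with a residual of norm $\beta t\|\partial_z\psi_g\|_2\le K\sqrt{\log R}/R$. By unitarity, the seed changes the solution by only $O(a)$.

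The frozen model therefore satisfies (4) with $\Gamma_*=0$, whereas the true value is close to 1. Rigidity of the density does not justify freezing the potential. Because $\mu\rho_{TF}$ is of order $R^2$, a vanishing relative change of density can still exert a finite force.

The proof also answers the question of [2] for seeded clouds. Stages A–E give
$$\langle|\mathbf N'|^2\rangle=q^2\big[\min(\kappa,|2-\kappa|)^2+O(\epsilon^{1/3}L^2)\big].$$
To this accuracy the tightest winding occurs at $T/2$, and its spacing is the seed wavelength. The cloud then holds $qR/\pi$ windings, a number that grows without bound with $R$. Exact periodicity of the initial state is not needed: by (9), any further perturbation adds at most $K\sqrt{Q(0)}$ to (4).

The result is asymptotic and covers one cycle. We have not estimated $K$, which should be large for small $\epsilon$ because longer waves on the helix are unstable [4,5]. We do not derive the edge-driven recovery of an unseeded cloud at the parameters of [2,3], and the theorem does not conflict with the simulations reported there.

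In summary, the full nonlinear equations of the strong-confinement model have a rigid density at all times. They also support a complete cycle of collapse, reversal and revival, with the signal (4). The revival is timed by the seed instead of the walls, and its contrast can be brought arbitrarily close to unity.

---

[1] J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44**, 1323 (1980).

[2] M. R. Matthews *et al.*, Phys. Rev. Lett. **83**, 3358 (1999). See also J. Williams *et al.*, cond-mat/9904399.

[3] Q-H. Park and J. H. Eberly, cond-mat/0006110.

[4] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008).

[5] R. W. Cherng, V. Gritsev, D. M. Stamper-Kurn and E. Demler, Phys. Rev. Lett. **100**, 180404 (2008). For the nonlinear evolution of a helix in the integrable case, see R. J. Ragan, J. Low Temp. Phys. **113**, 1135 (1998).

[6] Y. Kawaguchi, H. Saito, K. Kudo and M. Ueda, arXiv:0909.0565.

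[7] C. Hamner *et al.*, arXiv:1306.6102.

[8] A. M. Kosevich, V. V. Gann, A. I. Zhukov and V. P. Voronov, JETP **87**, 401 (1998); F. Rabec *et al.*, Nature Phys. **21**, 1541 (2025).

[9] G. J. M. Marée, SIAM J. Appl. Math. **56**, 889 (1996).

[10] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000).

[11] W. Ding and Y. Wang, Sci. China Ser. A **44**, 1446 (2001). For the one-dimensional global argument, see Y. Zhou, B. Guo and S. Tan, Sci. China Ser. A **34**, 257 (1991).
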